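\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\card}[1]{\mathrm{Card}(#1)}

\title{A short proof of the test-set theorem\\ for $k$-power-free uniform morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richomme and Wlazinski showed that, for $k\geq3$, the $k$-power-freeness of a
uniform morphism can be checked on an explicit finite set of words. We give a
short, self-contained proof of their theorem, with the same test-set. The main
point is that a power should always be reduced at a shortest repetition.
\end{abstract}

\section{Introduction}

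Since the work of Thue \cite{Thue}, morphisms have been the usual means of
building long words without repetitions (see \cite{Lot}). One would therefore
like to recognize the \emph{$k$-power-free} morphisms, those which preserve the
absence of factors $u^k$. Bean, Ehrenfeucht and McNulty \cite{BEM} gave
sufficient conditions, and Crochemore \cite{Cro} characterized the square-free
morphisms. For $k\geq3$, it is enough to examine the images of finitely many
fixed words when the alphabet is binary \cite{Wla01}, but no such finite
\emph{test-set} exists on a larger alphabet \cite{RW02}.

Uniform morphisms behave better. After results of Ker\"anen \cite{Ker} on two
letters and of Leconte \cite{Lec} on three, Richomme and Wlazinski \cite{RW}
found a finite test-set for them on every alphabet and for every $k\geq3$. A
survey of these results is given in \cite{GH}. Wlazinski later generalized the
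method of \cite{RW} and used it to compare the preservation of different kinds
of repetitions \cite{Wla16,Wla17,Wla26}. We know of no proof of the test-set
theorem other than the original one.

That proof takes a shortest $k$-power-free word whose image contains a
$k$-power, and reduces it by deleting matching factors from the $k$ periods. The
difficulty is that the reduced word may itself contain a $k$-power. The theorem
of Fine and Wilf rules this out, unless $k=3$ and the power is the cube of a
letter. This exception is the hard part of \cite{RW}. Nine positions of the cube
are distinguished, several word equations are solved, and the sequence of
reductions, always performed leftmost, is traced back to the step where the cube
appeared.

We keep from \cite{RW} the minimal counterexample, the decomposition of a power,
the idea of reducing it and the final periodicity argument. The simplification
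comes from two changes in the reduction.
\begin{itemize}
\item We reduce at a \emph{shortest} repetition. A few lines then show that a
letter at the junction of two periods never acquires a new neighbour equal to
itself (Lemma~\ref{reduction}). No cube can be created around such a letter, so
there is nothing to trace back.
\item We reduce at any repeated factor of the length of a block, whether or not
it is the image of a letter. (The reduction lemma of \cite{Wla16} also permits
more general deletions than that of \cite{RW}.) This gives a bound on the period
that leaves a single special position, a cube at an end of the word, which is
excluded directly (Lemma~\ref{endcube}).
\end{itemize}

The theorem is stated in Section~\ref{main}. The tools are proved in
Section~\ref{tools} and put together in Section~\ref{proofsec}. No outside
result is used.

\section{Notations and main definitions}

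Throughout, $A$ is a finite alphabet and $k\geq3$ is an integer. The empty word
is $\varepsilon$ and the length of a word $w$ is $|w|$. Positions in a word are
numbered from $0$. A word has \emph{period} $n$ if any two of its letters at
distance $n$ are equal.

A \emph{$k$-power} is a word $u^k$ with $u\neq\varepsilon$. A word is
\emph{$k$-power-free} if none of its factors is a $k$-power, and a set of words
is $k$-power-free if all its elements are. A morphism $f\colon A^*\to B^*$ is
\emph{$k$-power-free} if it maps $k$-power-free words to $k$-power-free words.
It is \emph{$L$-uniform} if $|f(a)|=L$ for all $a\in A$, and \emph{uniform} if
this holds for some $L\geq0$. The images of the successive letters of $w$ are
the \emph{blocks} of $f(w)$.

\section{Main result}\label{main}

Let $S$ be the set of $k$-power-free words over $A$ of length at most $k+1$. Let
$V$ be the set of words
\[
a_0w_1a_1\cdots w_ka_k \qquad (a_i\in A,\ w_i\in A^*)
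\]
such that no $w_i$ contains the same letter twice and the lengths of any two
$w_i$ differ by at most $1$. The test-set of \cite{RW} is
\[
T_{A,k}=S\cup\{w\in V \mid w \text{ is $k$-power-free}\}.
\]

\begin{theorem}[Richomme and Wlazinski]\label{thm}
A uniform morphism $f$ on $A$ is $k$-power-free if and only if $f(T_{A,k})$ is
$k$-power-free.
\end{theorem}

Each $w_i$ above has at most $\card{A}$ letters, which gives the following
bound.

\begin{cor}
A uniform morphism on $A$ is $k$-power-free as soon as it maps the
$k$-power-free words of length at most $k\,\card{A}+k+1$ to $k$-power-free
words.
\end{cor}

\section{Tools}\label{tools}

In this section, $f$ is an $L$-uniform morphism on $A$, with $L\geq1$, such that
$f(S)$ is $k$-power-free. This hypothesis is preserved when all words, including
the images of the letters, are reversed. We may thus argue by left--right
symmetry.

\subsection{ps-morphisms}

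The first lemma, due to Ker\"anen \cite{Ker} and Leconte \cite{Lec}, says that
$f$ is a \emph{ps-morphism}.

\begin{lemma}\label{ps}
Let $a,b,c$ be letters and let $f(a)=ps$. If $f(b)$ begins with $p$ and $f(c)$
ends with $s$, then $b=a$ or $c=a$. In particular, $f$ is injective.
\end{lemma}

\begin{proof}
Otherwise $ca^{k-1}b$ belongs to $S$, while its image contains
$s(ps)^{k-1}p=(sp)^k$. Taking $s=\varepsilon$ and $c=b$, we see that distinct
letters have distinct images. As $f$ is uniform, it is injective.
\end{proof}

\subsection{Decomposition of $k$-powers}

The next definition and lemma follow \cite{RW}.

\begin{definition}
A \emph{decomposition} of $u^k$ in $f(w)$ consists of letters $a_i$ and possibly
empty words $w_i,p_i,s_i$ such that
\[
w=a_0w_1a_1\cdots w_ka_k,\qquad
f(a_i)=p_is_i\quad(0\leq i\leq k),\qquad
u=s_{i-1}f(w_i)p_i\quad(1\leq i\leq k).
\]
These equalities imply $f(w)=p_0u^ks_k$. We call the $k+1$ displayed occurrences
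$a_0,\dots,a_k$ the \emph{marked letters} of $w$.
\end{definition}

\begin{lemma}\label{decomposition}
Let $W$ be a $k$-power-free word such that $f(W)=p_0U^ks_k$, with
$U\neq\varepsilon$ and $|p_0|,|s_k|<L$. Then $|U|>L$, the power $U^k$ has a
decomposition in $f(W)$, and $L$ does not divide $|U|$.
\end{lemma}

\begin{proof}
Since $W\notin S$, we have $|W|\geq k+2$. So $k|U|>(k+2)L-2L$, that is, $|U|>L$.
Consequently the first letter of $U^k$ and the last letters of the $k$ copies of
$U$ lie in $k+1$ different blocks, among which are the first and the last.
Marking the corresponding letters of $W$ gives a decomposition, with
$W=a_0W_1a_1\cdots W_ka_k$.

Suppose that $L$ divides $|U|$. If $p_0=\varepsilon$, then $W$ is a product of
$k$ words with image $U$, hence a $k$-power by injectivity. So $0<|p_0|<L$. As
$|p_i|\equiv|p_0|+i|U|\pmod L$, all the $p_i$ have the same length, and so do
all the $s_i$. The equalities $U=s_{i-1}f(W_i)p_i$ now give
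\[
s_0=\dots=s_{k-1},\qquad p_1=\dots=p_k,\qquad W_1=\dots=W_k .
\]
Hence $a_1=\dots=a_{k-1}$ and $W=a_0(W_1a_1)^{k-1}W_1a_k$. Lemma~\ref{ps},
applied to $f(a_1)=p_1s_1$, gives $a_0=a_1$ or $a_k=a_1$. In both cases $W$
contains a $k$-power, a contradiction.
\end{proof}

\subsection{Reduction of a $k$-power}

We say that $u$ is \emph{reduced} if no word of length $L$ occurs in $u$ at two
positions whose distance is a positive multiple of $L$.

\begin{lemma}[Reduction lemma]\label{reduction}
Assume that $u^k$ has a decomposition in $f(w)$, that $L$ does not divide $|u|$,
and that $u$ is not reduced. Then there are a word $u'$, with $L<|u'|<|u|$ and
$|u'|\equiv|u|\pmod L$, and a word $w'=a_0w'_1a_1\cdots w'_ka_k$ such that
$(u')^k$ has a decomposition in $f(w')$ with the same $a_i,p_i,s_i$. Moreover,
for $1\leq i\leq k$:
\begin{equation}\label{inv}
\begin{gathered}
\text{if $w'_i$ begins with $a_{i-1}$, then so does $w_i$;}\\
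\text{if $w'_i$ ends with $a_i$, then so does $w_i$.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Choose two occurrences in $u$ of a word $z$ of length $L$, at distance $dL$,
with $d\geq1$ \emph{as small as possible} over all such words. Let $P$ be the
prefix of $u$ before the first occurrence and $Q$ the suffix after the second.
Set $u'=PzQ$. Its length $|u|-dL$ is not a multiple of $L$, so
$PQ\neq\varepsilon$ and $|u'|>L$. For every factorization $z=gh$, cutting both
occurrences between $g$ and $h$ gives
\[
u=Pg\cdot r\cdot hQ,\qquad u'=Pg\cdot hQ,
\]
where the word $r$ has length $dL$, begins with $h$ and ends with $g$.

Fix $i$. Since $PQ\neq\varepsilon$, the factorizations for which both $Pg$ and
$hQ$ are non-empty give at least $L$ consecutive values of $|Pg|$. Take one with
$|Pg|\equiv|s_{i-1}|\pmod L$. Then also $|hQ|\equiv|p_i|\pmod L$. As $s_{i-1}$
and $p_i$ have length at most $L$, we get $|Pg|\geq|s_{i-1}|$ and
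$|hQ|\geq|p_i|$. Comparing with $u=s_{i-1}f(w_i)p_i$, we can thus write
$w_i=\alpha\beta\gamma$ with
\[
Pg=s_{i-1}f(\alpha),\qquad r=f(\beta),\qquad hQ=f(\gamma)p_i .
\]
The word $w'_i=\alpha\gamma$ satisfies $u'=s_{i-1}f(w'_i)p_i$, as required.

By symmetry, it remains to prove the first line of \eqref{inv}. Suppose that
$w'_i$ begins with $x=a_{i-1}$. There is nothing to prove if
$\alpha\neq\varepsilon$, so assume that $\alpha=\varepsilon$ and that $\gamma$
begins with $x$. Then $f(x)$ begins with $h$ and ends with $s_{i-1}=Pg$, whence
$f(x)=hg$. Since $f(\beta)$ begins with $h$ and ends with $g$, Lemma~\ref{ps}
shows that $\beta$ begins or ends with $x$. If $\beta$ ends with $x$, then $xx$
is a factor of $w_i$, so $d=1$ by minimality, and $\beta=x$. In either case
$w_i=\beta\gamma$ begins with $x$.
\end{proof}

\subsection{Two consequences of periodicity}

We first recall a weak form of the theorem of Fine and Wilf \cite{FW}.

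\begin{lemma}\label{period}
Let $t$ be a non-empty word whose length does not divide $n\geq1$. If a factor
of a power of $t$ has period $n$ and length at least $n+|t|$, then $t=r^e$ for
some word $r$ and some $e\geq2$.
\end{lemma}

\begin{proof}
Index the letters $t_j$ of $t$ by the integers modulo $|t|$. We have
$t_j=t_{j+n}$ for $|t|$ consecutive values of $j$, hence for all $j$. So $t$ has
period $\gcd(n,|t|)$, which is a proper divisor of $|t|$.
\end{proof}

\begin{lemma}\label{endcube}
Let $k=3$ and let $f(w)=pu^3s$, with $|p|,|s|\leq L$ and $L<|u|<2L$. Then $w$
neither begins nor ends with the cube of a letter.
\end{lemma}

\begin{proof}
Note that $|w|\geq4$. By symmetry, suppose that $w$ begins with $xxxy$, where
$x,y\in A$. Let $n=|u|$ and write $f(x)=gh$ with $|g|=2L-n>0$ and $|h|=n-L>0$.
The positions in $[L,3n)$ lie in $u^3$, so any factor of $f(w)$ located within
$[L,2n)$ occurs again $n$ positions later. In particular, the second block $gh$
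occurs again at $[3L-|g|,3L+|h|)$. Therefore $f(x)$ ends with $g$ and $f(y)$
begins with $h$. Both $g$ and $h$ are now suffixes of $f(x)$, so one is a suffix
of the other.

If $|h|\leq|g|$, the prefix $ghh$ of $f(xy)$ contains $h^3$. If $|g|<|h|$, then
$2L+|g|<2n$, so the prefix $g$ of the third block occurs again at $[3L+|h|,4L)$.
Thus $f(y)=hg$, and $f(yx)=hggh$ contains $g^3$. Both cases are impossible,
because $xy$ and $yx$ belong to $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{proofsec}

The condition is necessary because $T_{A,k}$ is $k$-power-free. Conversely, let
$f$ be an $L$-uniform morphism such that $f(T_{A,k})$ is $k$-power-free, and
suppose that $f$ is not $k$-power-free. Then $L\geq1$, and the results of
Section~\ref{tools} apply.

\medskip\noindent
\emph{Choice 1.} Take a shortest $k$-power-free word $W$ whose image contains a
$k$-power $U^k$.

\medskip
By minimality, $U^k$ meets the first and the last block of $f(W)$, so
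Lemma~\ref{decomposition} applies. Starting from the decomposition it provides,
with $W=a_0W_1a_1\cdots W_ka_k$, we use Lemma~\ref{reduction} as long as
possible. We obtain a reduced word $u$ and a decomposition of $u^k$ in $f(w)$,
where
\[
w=a_0w_1a_1\cdots w_ka_k,\qquad |w|\leq|W|.
\]
The length $n=|u|$ is greater than $L$ and is not a multiple of $L$. By
\eqref{inv}, if $w_i$ begins with $a_{i-1}$ or ends with $a_i$, then $W_i$ does
the same.

\begin{fact}
The word $w$ contains a $k$-power.
\end{fact}

\begin{proof}
Since $u$ is reduced, no $w_i$ contains the same letter twice. Also
$n-2L\leq L|w_i|\leq n$, and $n/L$ is not an integer, so $|w_i|$ is
$\lfloor n/L\rfloor-1$ or $\lfloor n/L\rfloor$. Thus $w\in V$. But
$w\notin T_{A,k}$, because $f(w)$ contains $u^k$.
\end{proof}

\noindent
\emph{Choice 2.} Fix an occurrence in $w$ of a shortest $k$-power $v^k$, and let
$m=|v|$.

\begin{fact}\label{short}
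We have $n<(m+1)L$.
\end{fact}

\begin{proof}
The occurrence of $v^k$ has at most $m$ letters in each $w_i$, since $w_i$ has
no repeated letter. Suppose that it contains at most one marked letter. Then
$km\leq2m+1$. This forces $k=3$ and $m=1$, and the cube consists of the last
letter of some $w_i$, the letter $a_i$ and the first letter of $w_{i+1}$. But
then $W_i$ ends with $a_i$ and $W_{i+1}$ begins with $a_i$, so $W$ contains
$a_i^3$, contrary to Choice~1.

Hence $v^k$ contains some $a_{i-1}w_ia_i$. It follows that $u$ is a factor of
$f(v)^k$ and has period $mL$. If $n\geq(m+1)L$, the prefix of $u$ of length $L$
occurs again at position $mL$, which is impossible since $u$ is reduced.
\end{proof}

Let $Z$ be the overlap of the occurrences of $f(v)^k$ and $u^k$ in
$f(w)=p_0u^ks_k$.

\begin{fact}\label{long}
We have $|Z|\geq n+mL$.
\end{fact}

\begin{proof}
If $v^k=w$, then $Z=u^k$ and $kmL\leq kn+2L<2kn$. So $n+mL<3n\leq|Z|$.

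Otherwise it suffices, by Fact~\ref{short}, to show that $|Z|\geq(2m+1)L$. If
the occurrence of $v^k$ touches neither end of $w$, this is clear from
$|Z|=kmL$. If it touches exactly one end, then $(k,m)\neq(3,1)$ by
Fact~\ref{short} and Lemma~\ref{endcube}. So $(k-2)m\geq2$, and
$|Z|\geq(km-1)L\geq(2m+1)L$.
\end{proof}

The word $Z$ is a factor of $f(v)^k$ with period $n$, and $|f(v)|=mL$ does not
divide $n$. By Fact~\ref{long} and Lemma~\ref{period}, $f(v)=r^e$ with $e\geq2$.
Then $f(v^{k-1})=r^{e(k-1)}$ contains the $k$-power $r^k$. However, $v^{k-1}$ is
$k$-power-free by Choice~2, and it is shorter than $W$. This contradicts
Choice~1 and proves Theorem~\ref{thm}. \qed

\section{Conclusion}

Some information about $W$ has to be carried through the reductions. Indeed, an
example of Richomme and Wlazinski \cite[Section~4.5]{RW} shows that the
existence of a decomposition in the image of a word of $V$, even with a period
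not divisible by $L$, does not prevent $f$ from being cube-free.
Property~\eqref{inv} is all the information needed, and it is needed only when
$k=3$.

We have not tried to shrink the test-set. Smaller length bounds are known in
most cases for two and three letters \cite{Ker,Lec}, and the proof above does
not determine the optimal bound in terms of $k$ and $\card{A}$.

\end{document}
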